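# Diluted p-spin glasses at large connectivity: the 1/z expansion down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin glasses with $p$-spin interactions, $p$ even, on random lattices of average connectivity $z$. We prove that the free energy equals that of the fully connected model plus a correction of order $1/z$, with an error $o(1/z)$ that is uniform in the temperature, $T=0$ included. The couplings may have any symmetric sub-Gaussian law, and the connectivity may be fixed or fluctuating. The coefficient is given by two- and four-replica overlaps of the Parisi solution. It has a finite limit at $T=0$, and this limit is the true correction to the ground state energy. For $p=2$ we recover the formula of Parisi and Tria. Nothing is assumed about the form of replica symmetry breaking, so the result also holds for $p\ge4$, where it gives the third term in the optimum of random Max-$p$-XORSAT.

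## 1 Introduction

The ground states of spin glasses on random lattices are the optima of random constraint problems. The order parameter of these models contains the overlaps of any number of replicas [1]. It is therefore natural to expand around infinite connectivity, where only the overlap of two replicas matters.

Goldschmidt and De Dominicis [2] computed the term of order $1/z$ with one step of replica symmetry breaking and found that it diverges as $T\to0$. Parisi and Tria [3] went to two steps, for fixed and Poisson connectivity and for $\pm1$ and Gaussian couplings. The divergence became about three times weaker. They concluded that it is caused by the finite number of steps, and that the expansion can be used at $T=0$. Boschi and Parisi [4] later treated the Poisson lattice with infinitely many steps and found that the divergent terms cancel; see also [5] for recent work on large connectivity. The computations of [2–4] use replicas and concern pair interactions. Moreover, a finite limit of the coefficient does not by itself give the correction to the ground state energy, because the expansion is in powers of $\beta/\sqrt z$.

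The rigorous results known to us identify only the leading term [6–8]. The Mézard–Parisi formula has recently been proved [9, 10], but it is an infimum over hierarchies of all depths and does not display the dependence on $z$.

Here we prove the first order expansion uniformly down to $T=0$. We do so for every even $p$ and for general laws of the couplings and of the connectivity. For $p=2$ the Parisi measure is known to be supported on an interval [11, 12]. This cannot be used for $p\ge4$, and we rely only on the conditions satisfied by any minimizer.

The main step is an exact change of measure that removes the response of single spins from the variational functional. The remainder is a sum over scales of the overlap, and this sum converges uniformly in $T$. Two ingredients are adapted from earlier work. We bound the Parisi functional from below by its optimal martingale, as in [14, 17]. We also use a monotonicity property of the distribution of fields, which was used in [12], following [11], to bound the top of the overlap distribution for $p=2$.

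In the second section we define the models, compute the coefficient at fixed temperature and state the result. In the third we estimate the contribution of each scale, and in the fourth we take the zero temperature limit. After the conclusions, an appendix derives the variational formula in the form we need.

## 2 The large connectivity expansion

### 2.1 Random lattices with fixed and fluctuating connectivity

Let $p\ge2$ be even. Each of $N$ sites carries a number of half-edges, whose empirical law tends to that of a variable $D$. The half-edges are grouped at random into $p$-tuples $a$, and
$$H=-J\sum_a\xi_a\prod_{i\in a}\sigma_i,\qquad J=z^{-1/2}.$$
The $\xi_a$ are independent copies of a fixed symmetric sub-Gaussian variable with $E\xi^2=1$ and $E\xi^4=K$. We assume
$$ED=z,\qquad \operatorname{Var}D=\theta z+o(z),\qquad E\,e^{|D-z|/(C\sqrt z)}\le2 .$$
Fixed connectivity has $\theta=0$ and Poisson connectivity has $\theta=1$. We write $F_z(T)=\lim_N(T/N)E\ln Z$. This is minus the free energy, and $F_z(0)$ is minus the ground state energy.

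The fully connected model has covariance $Nq^p/p$. Put $q(t)=t^{1/(p-1)}$ and $h(x)=T\ln2\cosh\beta x$. For nondecreasing $\gamma:[0,1]\to[0,\beta]$, let
$$\partial_t\Phi+\tfrac12\Phi''=\tfrac12\gamma(1-\Phi'^2),\quad\Phi(1,\cdot)=h,\qquad \mathcal P(\gamma)=\Phi(0,0)+\tfrac12\int_0^1\gamma(1-q)\,dt .\tag1$$
The Parisi formula states that $F_\infty(T)=\min\mathcal P$, and the minimizer $\gamma_*=\beta\mu_*([0,t])$ is unique [13, 14]. The same holds at $T=0$, with $h=|x|$ and $\gamma$ integrable; we call that minimizer $\gamma^0$ [15].

Write $m=\Phi'$, and let $X^0$ be the diffusion started at $0$ with generator $\mathcal L=\frac12\partial_x^2+\gamma m\,\partial_x$. Take replicas from the Ruelle cascade of $\mu_*$ and let $X^0$ branch along their tree. Each replica draws a spin with mean $\tanh\beta X^0_1$. We denote by $q_{12}$ and $q_{1234}$ the means of the products of these spins, given the tree.

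### 2.2 The free energy functional

A *trial* consists of two objects. The first is a nondecreasing step function $\gamma(s)\in[0,\beta]$ of an auxiliary time $s\in[0,1]$. The second is a spin $\sigma=\pm1$ on a filtered space whose martingales are all continuous. We require $E[\sigma|\mathcal F_0]=0$, and that some symmetry of the filtered space reverses $\sigma$.

Every finite Mézard–Parisi hierarchy has this form. One uses a Brownian increment for each level, with $\gamma=0$ for the quenched variables and a random sign, and $\gamma=\beta$ for the thermal average.

Define $\Lambda_1(Y)=Y$, and
$$\Lambda_s=\gamma^{-1}\ln E[e^{\gamma\Lambda_{s'}}|\mathcal F_s]$$
when $\gamma$ is constant on $[s,s')$. For $\gamma=0$ this means conditional expectation. Put $\Lambda=E\Lambda_0$. We use three standard properties [18]; $[\,\cdot\,]$ denotes quadratic variation.

* (Λ1) $\Lambda$ is convex, increasing in $Y$ and in $\gamma$, and additive over independent summands. If $Y$ is known at a time up to which $\gamma\le\kappa$, then $EY\le\Lambda(Y)\le\kappa^{-1}\ln Ee^{\kappa Y}$.
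* (Λ2) For $\gamma_0\ge\sup\gamma$, $\Lambda(Y)$ is $\gamma_0^{-1}E\ln$ of the average of $e^{\gamma_0Y}$ over a Ruelle cascade. Derivatives of $\Lambda$ are thus Gibbs cumulants.
* (Λ3) $\Lambda(Y+Y')=\Lambda(Y)+\Lambda^Q(Y')$, where $\Lambda^Q$ is computed under the measure $Q$ of density $\exp\int\gamma\,d\Lambda_s(Y)$. If $Y=\Gamma_1-\frac12\int\gamma\,d[\Gamma]$ for a martingale $\Gamma$ started at $0$, then $\Lambda(Y)=0$ and $Q$ is the Girsanov measure of $\int\gamma\,d\Gamma$.

Take independent copies of the trial spin, and let $D$ and the couplings be known at time $0$. The functional is
$$\mathcal B=\Lambda\Big(h\Big(J\sum_{j\le D}\xi_j\sigma_{j1}\cdots\sigma_{j,p-1}\Big)\Big)-z\,\frac{p-1}p\,\Lambda(J\xi\sigma_1\cdots\sigma_p).\tag2$$
We allow the law of the spins that multiply a coupling $\xi$ to depend on $|\xi|$. The appendix shows that for $T>0$
$$F_z\le\mathcal B\ \text{ for every trial},\qquad F_z=\inf\{\mathcal B:\text{ the trial does not depend on }\xi\}.\tag3$$

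### 2.3 The expansion at fixed temperature

Fix $T>0$ and a trial that does not depend on $\xi$. Let $R_{12}$ and $R_{1234}$ be its overlaps given the tree of the replicas. Through $t=R_{12}^{p-1}$, $\gamma$ becomes a function of $t$.

Replace the $D$ neighbours in (2), one at a time, by Gaussian fields of variance $J^2$ and covariance $J^2R_{12}^{p-1}$. The value is an even function of the amplitude $x$ of a given neighbour. Its derivatives are bounded by constants that depend only on $T$, and the replacement preserves the $x^2$ term. To leading order, the $x^4$ term can be computed with all the other neighbours Gaussian.

Let $\Psi(\lambda)$ be the value for a Gaussian field of total variance $\lambda$, and let $R^c$ denote the overlaps of the central spin at $\lambda=1$. This field does not change the law of the tree [18, Chapter 4]. For a Gaussian neighbour the coefficient of $x^4$ is $\Psi''(1)/2$. A spin of mean $y$ has fourth cumulant $-2(1-4y^2+3y^4)$, so for a true neighbour the coefficient is
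$$-\frac{K\beta^3}{12}\big\langle1-4R^c_{12}R_{12}^{p-1}+3R^c_{1234}R_{1234}^{p-1}\big\rangle .$$
Also $E\Psi(D/z)=\Psi(1)+\theta\Psi''(1)/(2z)+o(1/z)$. Expanding the second term of (2) in the same way gives, uniformly over trials,
$$\mathcal B=\mathcal P(\gamma)-\frac1z\Big\{\frac{1-\theta}2\Psi''(1)+\frac{K\beta^3}{12}\Big\langle\frac1p-4\varphi(R^c_{12},R_{12})+3\varphi(R^c_{1234},R_{1234})\Big\rangle\Big\}+o\Big(\frac1z\Big),\tag4$$
where $\varphi(y,x)=yx^{p-1}-\frac{p-1}px^p$. As $p$ is even, $\varphi(y,x)\le y^p/p$, with equality at $x=y$.

After this inequality is applied to the last term, the expression in braces is a continuous function of $\gamma\in L^1$. A nearly optimal trial has $\gamma\to\gamma_*$, by uniqueness, and $R^c_{12}=R_{12}$ at $\gamma_*$. This gives a lower bound on $F_z$. The bound is attained by taking as trial the central spin of the Parisi solution, with levels on finer and finer grids in the support of $\mu_*$.

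Two Gaussian integrations by parts give
$$\Psi''(1)=-\tfrac12\beta^3\langle c_{12}(c_{12}-4c_{13}+3c_{34})\rangle,\qquad c_{ab}=q_{ab}^{p-1}\sigma^a\sigma^b .$$
Hence, uniformly on compact sets of $T>0$,
$$z(F_z-F_\infty)\to F_1=K\,F^J+(1-\theta)\,F^{neigh},\tag5$$
$$F^J=-\frac{\beta^3}{12p}\big\langle1-4q_{12}^p+3q_{1234}^p\big\rangle,$$
$$F^{neigh}=\frac{\beta^3}4\big\langle q_{12}^{2p-2}-4q_{12}^{p-1}q_{13}^{p-1}q_{23}+3q_{12}^{p-1}q_{34}^{p-1}q_{1234}\big\rangle .$$
For $p=2$ these are the two coefficients of [3], with $f_1=-F_1$. The extra term $-\beta(1-\langle q_{12}^2\rangle)/4$ in the $f_1^{neigh}$ of [3] comes from taking connectivity $z+1$.

Our result is that (5) holds down to $T=0$.

**Theorem.** *$F^J(T)$ and $F^{neigh}(T)$ have finite limits as $T\to0$. Define $F_1(0)$ by these limits. Then, for every $T_{\max}<\infty$,*
$$\lim_{z\to\infty}\ \sup_{0\le T\le T_{\max}}\ \big|z\,(F_z(T)-F_\infty(T))-F_1(T)\big|=0 .$$

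## 3 Evaluation of the sums over the levels

In this section $z$ is large and $z^{-3/8}\le T\le T_0$, with $T_0$ small and fixed. Thus $\beta J\le z^{-1/8}$. Cutting off the tails changes $F_z$ and the moments of $\xi$ and $D$ by $O(z^{-10})$, so we assume $|\xi|\le\ln z$ and $D\le2z$.

### 3.1 The infinite connectivity model

We now allow the terminal condition in (1) to be imposed at a time $t_1\le1$, and write
$$\mathcal P_{t_1}(\gamma)=\Phi(0,0)+\tfrac12\int_0^{t_1}\gamma(1-q)\,dt .$$
Put $v=1-m^2$ and $S=\frac12(\Phi''-\gamma v)$. Differentiation gives
$$\partial_t\Phi=-S,\qquad(\partial_t+\mathcal L)S=-\tfrac12v\,\frac{d\gamma}{dt}.\tag6$$
Since $S\ge0$ at $t_1$, we have $S\ge0$ and $\Phi\ge h$ at all times.

By Girsanov's formula the density of $X^0_t$ is $e^{\gamma\Phi}\pi$. Up to a constant, $\pi$ is obtained from $\delta_0$ by heat flow and multiplication by factors $e^{-\Phi\,d\gamma}$. So $\pi$ is even and nonincreasing in $|x|$. Since $S\ge0$, the same is true of $k=\sqrt v\,e^{\gamma\Phi}\pi$. Changing variable from $x$ to $m$,
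$$Ev\le\frac2\gamma\int_0^1k\,v^{-1/2}dm,\qquad E\Phi''^2\ge2\gamma\int_0^1k\,v^{1/2}dm\ge\gamma\int_0^1k\,v^{-1/2}dm .$$
The last step is Chebyshev's inequality for the decreasing functions $k$ and $v$, with weight $v^{-1/2}$. Therefore
$$\gamma^2Ev\le2E\Phi''^2 .\tag7$$

**Bounds at a given scale.** For a constant $L$ define
$$\ell(t)=\max\{T,\sqrt{t_1-t}/L\},\qquad w=\operatorname{sech}^2(x/\ell).$$
Suppose that $\gamma\le1/\ell$, and let $\Pi_{t,s}$ be the semigroup of $\mathcal L$. With constants depending on $L$:

* (a) $v\le Cw$, and $|\partial_x^k\Phi|\le C_k\ell^{1-k}w$ for $k\ge2$.
* (b) If $|\partial^kf|\le C_k\ell(s)^{-k}w(s,\cdot)$ for all $k$, then $|\partial^k\Pi_{t,s}f|\le C_k'\frac{\ell(s)}{\ell(t)}\ell(t)^{-k}w(t,\cdot)$.
* (c) $Ew(t,X^0_t)\le C\,\mathbb P(|X^0_t|\le c\ell)\le C'Ev$.

Indeed, $m$ solves $(\partial_t+\mathcal L)m=0$, and the drift after time $t$ moves $X^0$ by at most $C\ell(t)$. Since $1-\tanh\beta y\le2e^{-2y/\ell(t)}$, this gives $1-|m|\le Cw$. The drift points away from the origin, so $\Pi_{t,s}w$ is at most the heat flow of $w(s,\cdot)$. This gives (b) for $k=0$. The derivative bounds follow from interior parabolic estimates on boxes of size $\ell\times\ell^2$, where the rescaled coefficients are of order one. For (c), the density at $x$ is at most $e^{|x|/\ell}$ times its value at any point closer to $0$, and $v\ge1/2$ for $|x|\le c\ell$ by (a).

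**The minimizer.** Let $t_*$ be the largest point in the support of $\mu_*$. Let $M_t=m(t,X^0_t)$ for $\gamma_*$, stopped at $t_*$, and let $B$ be the driving Brownian motion. Put
$$G(s)=\tfrac12\int_s^1(EM_t^2-q(t))\,dt .$$
The optimality conditions [16] say that $G\ge G(t_*)$, with equality on the support. At positive points of the support they give $EM_t^2=q$ and $E\Phi''^2\le q'$.

By (7), $\gamma_*\le C/\sqrt{1-t}$ at the points $t\ge1/2$ of the support. Also $\gamma_*(1/2)\le C$, because $F_\infty$ is bounded. As $\gamma_*$ is constant off the support,
$$\gamma_*(t)\le L_*/\sqrt{1-t},\qquad1-t_*\le CT^2,\qquad G\ge-CT^4 .\tag8$$

Now let $\gamma$ be nondecreasing on $[0,a]$, and let $\Phi$ solve the equation in (1) there, with $\Phi(a,\cdot)\ge h$. Apply Itô's formula along $dX=\gamma M\,dt+dB$. Use $h(x)\ge xM_a+T\mathcal H(M_a)$, where $\mathcal H(y)$ is the entropy of a spin of mean $y$. We obtain
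$$\Phi(0,0)+\tfrac12\int_0^a\gamma(1-q)\,dt\ \ge\ E[M_aB_a+T\mathcal H(M_a)]+\int_{[0,a]}(G(s)-G(a))\,d\gamma(s).\tag9$$
For $\gamma=\gamma_*$ and $a=t_*$ this is an equality. So $F_\infty(T)=E[M_1B_1+T\mathcal H(M_1)]+O(T^3)$.

Inequality (9) with $a=t_*$ also shows that $F_\infty\ge E[M_1B_1]$ at every other temperature. Since $E(1-M_1^2)\le CT^2$, Jensen's inequality for $\mathcal H$ gives
$$0\le F_\infty(T)-F_\infty(0)\le CT^3\ln(1/T).\tag{10}$$

Next, $E[M_1B_1-M_aB_a]=\int_a^{t_*}E\Phi''dt$ for $a\le t_*$. By (a) and (c), $E\Phi''\le C\,Ev/\sqrt{1-t}$. By $G\ge G(t_*)$, $\int_s^{t_*}Ev\le(1-s)^2/2$. A dyadic sum bounds the integral by $C(1-a)^{3/2}$. As $E\mathcal H(M_a)$ decreases with $a$, for $\gamma\le2\beta$ we get
$$\Phi(0,0)+\tfrac12\int_0^a\gamma(1-q)\,dt\ \ge\ F_\infty-C(1-a)^{3/2}-CT^3-\tfrac12\gamma(a)\int_a^1(1-q)\,dt .\tag{11}$$
Here $C$ does not depend on $L$.

**Nearly optimal order parameters have few small fields.** Suppose that
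$$\gamma\le\min\{\beta,L/\sqrt{1-t}\}\ \text{ on }[0,t_1),\qquad1-t_1\le z^{-1/20},\qquad\mathcal P_{t_1}(\gamma)\le F_\infty+z^{-1/20}.\tag{H}$$
We claim that, with $\delta=1/25$,
$$Ew(t,X^0_t)\le C\ell(t)^{1+\delta}.\tag{12}$$

Take $a$ with $t_1-a\ge L^2T^2$ and $\ell=\ell(a)\ge z^{-1/60}$. Add $1/\ell$ to $\gamma$ on $[a,t_1]$, and call the new solution $\tilde\Phi$. On this interval $\Phi-\tilde\Phi$ solves a linear equation with source $v/(2\ell)$. Its drift is $O(1/\ell)$ during a time of order $\ell^2$. So $\Phi-\tilde\Phi\ge0$, and at time $a$ it is at least $c\ell$ for $|x|\le c\ell$. By (Λ3) and (Λ1),
$$\tilde\Phi(0,0)\le\Phi(0,0)-c'\ell\,\mathbb P(|X^0_a|\le c\ell).$$
Apply (11) to the new $\gamma$ on $[0,t_1]$ and compare with (H). This gives
$$\ell\,\mathbb P(|X^0_a|\le c\ell)\le C(z^{-1/20}+\ell^3)\le C'\ell^3 .$$
By (c), $Ew\le C\ell^2$ at these times. By (b), $Ew/\ell$ grows at most by a constant factor afterwards. Thus $Ew/\ell\le C(\ell+z^{-1/60})$ at all times. Since $\ell\ge z^{-3/8}$, this proves (12).

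### 3.2 Removing the one-spin terms

Put $x=J|\xi|$ and write $\Lambda_s(\pm x\sigma)=e_s\pm xu_s$. Then $|e|\le x$, $|u|\le1$, $u_0=0$ and $u_1=\sigma$. Each of the two processes has drift $-\frac12\gamma\,d[\,\cdot\,]$. Taking their sum and difference, $e$ has drift $-\frac12\gamma(d[e]+x^2d[u])$ and $u$ has drift $-\gamma\,d[e,u]$.

Let $\rho_s=\frac12x^2\int_0^s\gamma\,d[u]$. The first drift says that $e_s+\rho_s=\Lambda_s(\rho_1)$. The second says that $u$ is a martingale under the measure that (Λ3) associates with $\rho_1$. From now on $\mathbb P$ is this measure.

By (Λ3), each trial spin in (2) now contributes the constant $Ee_0$ and the additional payoff $-\rho_1$. The constants cancel, because both terms of (2) contain $z(p-1)$ spins on average.

For a neighbour, and for the interaction in the second term, define
$$U=\xi u_1\cdots u_{p-1},\quad Z=\xi^2\sum_{k<p}[u_k]-[U],\qquad V=\xi u_1\cdots u_p,\quad Z'=\xi^2\sum_{k\le p}[u_k]-[V],$$
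where the $u_k$ are independent copies. Both $Z$ and $Z'$ are increasing. With $X=J\sum_{j\le D}U_j$,
$$\mathcal B=\Lambda\Big(h(X_1)-\tfrac12\!\int\!\gamma\,d[X]-\tfrac{J^2}2\sum_j\!\int\!\gamma\,dZ_j\Big)-z\tfrac{p-1}p\,\Lambda\Big(JV_1-\tfrac{J^2}2\!\int\!\gamma\,d([V]+Z')\Big).\tag{13}$$
Conversely, any symmetric martingale $u$ going from $0$ to $\pm1$ gives a trial with this value. It suffices to absorb $-\rho_1$ into the measure by (Λ3). The resulting trial depends on $|\xi|$.

Put $q_\xi=Eu_s^2$, and label the times by $t=EU_s^2=E\xi^2q_\xi^{p-1}$. Intervals of $s$ on which $t$ is constant remain in the filtration, but $X$, $Z$ and $Z'$ do not move on them.

We shall often use the energy inequality. If $A$ is continuous and increasing and $E[A_1-A_s|\mathcal F_s]\le c$, then $EA_1^r\le r!\,c^{r-1}EA_1$. In particular $[u]$ has exponential tails.

The logarithm of the density of $\mathbb P$ with respect to the original measure lies between $-2\beta x$ and $2\beta x+\beta\rho_1$. Also $1-q_\xi$ is the minimum of $E(\sigma-y)^2$ over $\mathcal F_s$-measurable $y$. So, if the original trial does not depend on $\xi$, Hölder's inequality gives
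$$q_\xi=q(t)+o(1),\qquad1-q_\xi\le C_\varepsilon(1-t)^{1-\varepsilon},\tag{14}$$
uniformly in $\xi$ and $s$. These relations are trivial if $u$ does not depend on $\xi$. We use only these two kinds of trials.

We also need the following observation.

**(N)** Let $\zeta\ge0$ depend on one or two neighbours and have moments polynomial in $z$. Under the Gibbs and Girsanov measures used below, its mean is $(1+O(z^{-1/10}))E\zeta+O(z^{-20})$.

Indeed, these neighbours have law $\mathbb P$ once their payoff or drift is removed. We have $\beta J|\xi|\le z^{-1/8}\ln z$, and $[u]$ has exponential tails. So the density that restores the payoff or drift is $1+O(z^{-1/10})$, outside an event whose probability is smaller than any power of $z$.

**Separating the Gaussian part.** Fix a large $L\ge L_*$. Let $t_1$ be the first time at which $\gamma^2(1-t)>L^2$, or $t_1=1$ if there is none. Put $\tau_1=1-t_1$. Before $t_1$ we have $\gamma\le1/\ell$. Let $\Phi$ have its terminal condition at $t_1$, and set $\Theta=[X]-t$. Itô's formula gives
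$$h(X_{t_1})-\tfrac12\int_0^{t_1}\!\gamma\,d[X]=\Phi(0,0)+\int_0^{t_1}\!m\,dX-\tfrac12\int_0^{t_1}\!\gamma m^2d[X]+\int_0^{t_1}\!S\,d\Theta .\tag{15}$$
Let $Q$ and $Q'$ be the Girsanov measures of $\int\gamma m\,dX$ and $J\int\gamma\,dV$. With all integrals over $[0,t_1]$, define
$$Y=\int S\,d\Theta-\tfrac{J^2}2\Big(\sum_j\int\gamma\,dZ_j-z\int\gamma\,dEZ\Big),\qquad Y'=-\tfrac{J^2}2\int\gamma\,d(Z'-EZ'),$$
$$\mathcal E=\Lambda^Q(Y)-z\tfrac{p-1}p\,\Lambda^{Q'}(Y').$$
The means of $Z$ and $Z'$ combine into the increasing function
$$\chi=\tfrac{p-1}pEZ'-EZ=E\xi^2\big(q_\xi^{p-1}-\tfrac{p-1}pq_\xi^p\big).$$
Put
$$\mathcal G=\Phi(0,0)+\tfrac12\int_0^{t_1}\gamma\,d\chi+\tfrac38\int_{t_1}^1\gamma\,d\chi .$$
Then
$$\mathcal B=\mathcal G+\mathcal E\ \text{ if }t_1=1,\qquad\mathcal B\ge\mathcal G+\mathcal E-z^{-2}\ \text{ in general}.\tag{16}$$

The equality follows from (13), (15) and (Λ3). For the inequality, first drop $Z$ and $Z'$ after $t_1$. The second term of (13) is then unchanged by the times after $t_1$. The first can only increase, as one sees from (15) with $h$ in place of $\Phi$, since $\gamma\le\beta$.

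By convexity and (N), restoring the two payoffs changes the two terms by their means, up to factors $1+O(z^{-1/10})$. The remaining increments of $EZ$, $EZ'$ and $\chi$ from any time on are at most $C\,E\xi^2(1-q_\xi)^2$, and that of $\chi$ is at least $c\,E\xi^2(1-q_\xi)^2$. As $\gamma$ increases, the errors are $O(z^{-1/10})\int_{t_1}^1\gamma\,d\chi$. They are absorbed by replacing $\frac12$ with $\frac38$.

The function $y-\frac{p-1}py^{p/(p-1)}$ is concave. Integration by parts and Jensen's inequality therefore give
$$\int_0^1 g\,d\chi\ge\int_0^1 g\,(1-q)\,dt$$
for nondecreasing $g\ge0$, with equality if $u$ does not depend on $\xi$. We deduce
$$\mathcal G\ge F_\infty+\tau_1^{3/2},\qquad\mathcal G\ge\mathcal P_{t_1}(\gamma)-C\tau_1^{3/2}.\tag{17}$$

For $t_1=1$ this is the Parisi formula. Otherwise put $\kappa=L/\sqrt{\tau_1}$ and $a=\max\{0,1-4\tau_1\}$, reading $\gamma(a)$ as $0$ if $a=0$. Then $\kappa\le\beta$ and $\gamma(a)\le\kappa/2$. Take $g=\gamma$ on $[0,a]$, $g=\gamma(a)$ on $[a,t_1]$, and $g=3\kappa/4$ afterwards. The second bound in (17) is immediate. By (11),
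$$\mathcal G\ge F_\infty-C\tau_1^{3/2}+\frac\kappa8\int_{t_1}^1(1-q)\,dt,$$
which gives the first bound when $L$ is large. We now fix such an $L$.

### 3.3 The contribution of one scale

Divide $[0,t_1]$ into blocks $I_n$ starting at $a_n=t_1(1-4^{-n})$. The last block starts at the first $a_n$ with $t_1-a_n\le L^2T^2$. There are $O(\ln z)$ blocks, and on $I_n$ the scale is comparable to $\ell_n=\ell(a_n)$.

Let $I=[a,b]\subset I_n$ and $\ell=\ell_n$. Let $Y_I$ and $Y'_I$ be the parts of $Y$ and $Y'$ that come from $I$. We shall prove that under (H), for $|\lambda|\le\ln^3z$,
$$\Lambda^Q(\lambda Y_I)\le C(1+\lambda^2)\frac{\ell^{\delta/2}}z,\qquad\Lambda^{Q'}(\lambda Y'_I)\le C(1+\lambda^2)\frac{\ell^{\delta/2}}{z^2}.\tag{18}$$
Below, $\lesssim$ allows a factor $C_\varepsilon\ell^{-\varepsilon}$ for every $\varepsilon>0$. A random variable *has size* $y$ if all its $L^r$ norms are $\lesssim y$.

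**Moments.** The energy inequality gives $E\exp(6\int_0^b\gamma^2d[X])\le\exp(C\int_0^b\gamma^2dt)\le\ell^{-C}$. So the density of $Q$ up to time $b$ has second moment at most $\ell^{-C}$, and sizes are the same under $\mathbb P$ and $Q$.

Consider independent increasing processes, started at $0$, with final values $A_j$. The supremum of their centered sum has $L^r$ norm at most $C\sqrt r\,\|(\sum A_j^2)^{1/2}\|_r$. This follows from symmetrization and chaining [19], because their joint path is covered by $O(\epsilon^{-2})$ balls of radius $\epsilon(\sum A_j^2)^{1/2}$.

The increment of $[U]$ on $I$ has all moments $\lesssim\ell^2$, and $z\ell^2\ge1$. By Rosenthal's inequality, $\Theta^I=\Theta-\Theta_a$ has a supremum over $I$ of size $J\ell$. The fluctuation of $D$ contributes only $J\ell^2$. Also, $\exp(2\sup_I|X-X_a|/\ell)$ has size $1$.

**Integration by parts.** Consider a block $I'=I_k$ with $k\le n$, of scale $\ell'$, and put $A'=E^Qw(a_k,X_{a_k})$. Say that a function $g$ has *order* $y$ on $I'$ if, for every $j$,

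* $|\partial_x^jg|\le C_jy\ell'^{-j}w$;
* the time differential of $\partial_x^jg$ obeys the same bound, multiplied by $\ell'^{-2}dt+\ell'd\gamma$.

Let $\Gamma$ be a semimartingale whose supremum, drift variation and $[\Gamma]^{1/2}$ on $I'$ have size $\nu$. Let $\Xi$ be continuous and of bounded variation, with oscillation of size $\eta$ on $I'$. Then
$$\Big|E^Q\int_{I'}g(t,X)\,\Gamma\,d\Xi\Big|\lesssim y\,\nu\,\eta\,A'^{\,1-\varepsilon}.\tag{19}$$

To see this, integrate by parts and drop the martingale. Under $Q$,
$$dg=(\partial_t+\mathcal L)g\,dt+\mathcal Lg\,d\Theta+\text{martingale}.$$
The increment of $[X]$ on $I'$ has size $\ell'^2$, and $w$ stays within a factor of size $1$ of its initial value. Hölder's inequality then gives (19). The bound applies to a $\mathbb P$-martingale $\Gamma$ whose final value has size $\nu$, because its drift under $Q$ is $\gamma m\,d[X,\Gamma]$.

**A first bound.** By (a), $S$ has order $1/\ell$ on $I$. Integration by parts shows that $\int_IS\,d\Theta$ has size $J$. The integrals $\int_0^{t_1}\gamma\,dEZ$ and $\int_0^{t_1}\gamma\,dEZ'$ are bounded, by (14). Using $\Lambda^Q(Y)\ge E^QY$ and (N), we get, without assuming (H),
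$$\mathcal E\ge-z^{-1/11}.\tag{20}$$

From now on assume (H). Put $A_n=E^Qw(a_n,X_{a_n})$ and $f_t=\Pi_{t,a_n}w$. Then $A_n$ differs from its Gaussian value by $E^Q\int\mathcal Lf\,d\Theta$. By (b), (12) and (19),
$$A_n/\ell_n\le C\ell_n^\delta+z^{-1/9}\max_{k<n}(1+A_k/\ell_k).$$
By induction the ratios are bounded, and then
$$A_n\le C\ell_n^{1+\delta}.\tag{21}$$

**The term in $S$.** If $\Gamma$ is a centered $\mathbb P$-martingale and $f_t=\Pi_{t,s}f$, Itô's formula gives
$$E^Q[f(X_s)\Gamma_s]=E^Q\int_0^s\Gamma\,\mathcal Lf\,d\Theta+E^Q\int_0^s(f'+\gamma mf)\,d[X,\Gamma].\tag{22}$$
By (6),
$$E^Q\int_IS\,d\Theta=E^Q[S_b\Theta^I_b]+\tfrac12\int_IE^Q[v\,\Theta^I]\,d\gamma-\tfrac12E^Q\int_I\mathcal LS\,d(\Theta^I)^2 .$$
By (19) and (21), the last term is $\lesssim\ell^{-3}J^2\ell^2\ell^{1+\delta}=J^2\ell^\delta$.

For the other two terms use (22), with $f=S$ or $f=v/\ell$, and with $\Gamma$ the $\mathbb P$-martingale ending at $\Theta^I_s$. Recall that the mass of $d\gamma$ on $I$ is $O(1/\ell)$. The martingale $\Gamma$ has size $J\ell$.

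The process $[X,\Gamma]$ is $J^3$ times a sum of independent terms, one for each neighbour. Each term is centered, because reversing one trial spin reverses $U$ and preserves $[U]$. Its total variation has second and higher moments $\lesssim\ell^2$, by the Kunita–Watanabe and Burkholder inequalities. So the supremum of $[X,\Gamma]$ has size $J^2\ell$.

By (b), $f_t$ has order $1/\ell'$ on $I'$. By (19), each integral in (22) receives from $I'$ a contribution $\lesssim J^2(\ell/\ell')\ell'^\delta$. Summing over the blocks gives the first bound below. The second follows from the same integration by parts as the size estimate, keeping the factor $w$:
$$\Big|E^Q\!\int_IS\,d\Theta\Big|\lesssim J^2\ell^\delta,\qquad\ell^{-1}E^Q\Big(\int_IS\,d\Theta\Big)^2\lesssim J^2\ell^\delta .\tag{23}$$

**The term in $Z$.** This term vanishes for $p=2$. Let $\kappa=\min\{\beta,L/\sqrt{1-b}\}$. Then $\gamma\le\kappa\le C/\ell$ before time $b$, and $\kappa^2(1-a)\le C$.

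We have $dEZ\le C\,E[\xi^2(1-q_\xi)\,dq_\xi]$, and the same holds for $Z'$. By (14), their mean increments on $I$ are $\lesssim\ell^2/\kappa^2$. Thus $\zeta=\int_I\gamma\,dZ$ satisfies
$$E\zeta^r\lesssim\kappa^{r-2}\ell^2\qquad(r\ge1).\tag{24}$$

Let $\Gamma$ now be the $\mathbb P$-martingale ending at $J^2(\sum_j\zeta_j-zE\zeta)$, and put $\Xi=\int\gamma\,d[X,\Gamma]$. This process is $J^3$ times a sum of independent centered terms. Their total variations have $r$-th moments $\lesssim\kappa^{2r-2}\ell^2$. So the total variation of $\Xi$ has size $J\ell^2+J^3\kappa^2\lesssim J\ell^{2/3}$.

Let $\tilde\Gamma$ be the $\mathbb P$-martingale ending at $\Xi_b$. Integrate by parts and use (22) with $f=m$:
$$E^Q\Gamma_b=E^Q\!\int_0^b\! m\,d\Xi=E^Q\!\int_0^b(\tilde\Gamma-\Xi)\,\mathcal Lm\,d\Theta+E^Q\!\int_0^b(\Phi''+\gamma m^2)\,d[X,\tilde\Gamma].$$
The first term is $\lesssim J^2\ell^{2/3}$, by (19) and (21). The second is $\lesssim\ell^{-1}zJ^4\ell^2=J^2\ell$, by (N).

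Under $Q$, $\Gamma_b$ is the sum of $\Gamma_0$, a martingale and $\int m\,d\Xi$. By (N) and (24), each has second moment $\lesssim J^2\ell^2$. So this part of $Y_I$ also obeys both bounds in (23).

**The exponential.** By (Λ1), $\Lambda^Q(\lambda Y_I)\le\ell(b)\ln E^Qe^{\lambda Y_I/\ell(b)}$. Where the exponent $y$ satisfies $|y|\le1$, use $e^y\le1+y+y^2$ and (23).

The moment bounds above give $\|Y_I\|_r\le(r\ln z)^C\ell^{-C/r}J$ under $Q$. Since $J/\ell\le z^{-1/8}$, the event $|y|>1$ has probability at most $e^{-z^c}$. The energy inequality gives $E^Qe^{2|y|}\le\ell^{-C}e^{C|\lambda|}$, so this event is negligible. This proves the first part of (18).

For the second part, the density of $Q'$ up to time $b$ is
$$\exp\Big(J\int\gamma\,dV-\tfrac12J^2\int\gamma^2d[V]\Big).$$
The first integral is bounded by $2\kappa|\xi|$ and changes sign when one spin is reversed. The variable $\zeta'=\int_I\gamma\,dZ'$ is even and obeys (24). Hence
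$$|E^{Q'}\zeta'-E\zeta'|\lesssim\kappa^2J^2\ell^2/\kappa\lesssim J^2\ell,\qquad\kappa\,E^{Q'}\zeta'^2\lesssim\ell .$$
The same expansion of the exponential, with $\kappa$ in place of $1/\ell(b)$, completes the proof of (18).

**Summing the scales.** Put $r_n=1/(8(n+1)^2)$. By (18), $\Lambda^Q(\pm Y_I/r_n)\le C/z$ for every $I\subset I_n$. By convexity, $|\Lambda^Q|\le C/z$ on the convex hull of these variables. So $\Lambda^Q$ is $(4C/z)$-Lipschitz on half of this hull, for the norm that the hull defines. The same holds for $\Lambda^{Q'}$, with $z^2$ in place of $z$.

Let $\mathcal E_{t_0}$ be defined like $\mathcal E$, with the integrals stopped at $t_0\in I_{n_0}$. Under (H) we obtain
$$z|\mathcal E|\le C,\qquad z|\mathcal E-\mathcal E_{t_0}|\le C/(n_0+1).\tag{25}$$
The constants do not depend on the temperature or on the trial.

## 4 The zero temperature limit

Write $\Delta_z(T)=z(F_z(T)-F_\infty(T))$. The main point is the following statement:
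$$z_k\to\infty,\quad T_k,T_k'\to0,\quad T_k,T_k'\ge z_k^{-3/8}\quad\Longrightarrow\quad\Delta_{z_k}(T_k)-\Delta_{z_k}(T_k')\to0.\tag{26}$$

**Nearly optimal trials.** Approximate $\gamma_*$ from below by a step function with $\mathcal P\le F_\infty+z^{-2}$. It satisfies (H) with $t_1=1$. Use it in (13) with any $u$ that does not depend on $\xi$. Then (3), (16) and (25) give $F_z\le F_\infty+C/z$.

At temperature $T_k$, choose by (3) a trial with $\mathcal B\le F_z+z^{-2}$. By (16), (17) and (20) it satisfies (H). Therefore
$$\Delta_{z_k}(T_k)\ge z\,\mathcal E_{t_0}-\frac C{n_0+1}-o(1).\tag{27}$$

Its order parameter $\gamma_k$ is dominated by the integrable function $L/\sqrt{1-t}$. The functional $\mathcal P$ is continuous in $\gamma\in L^1$ and in the terminal condition. So every subsequential limit of $\gamma_k$ minimizes the zero temperature functional, and $\gamma_k\to\gamma^0$ in $L^1$. The step approximations $\gamma_k'$ of the minimizer at temperature $T_k'$ have the same limit.

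**The levels below $t_0$.** Fix a continuity point $t_0<1$ of $\gamma^0$, and let $f=\Phi(t_0,\cdot)$. Then $\gamma$ on $[0,t_0]$ and the derivatives of $f$ are bounded uniformly in $k$. Evaluate the martingales at $t_0$ and integrate over $[0,t_0]$ to define
$$W_1(x)=\Lambda\Big(f(B+xu_1\cdots u_{p-1})-\tfrac{x^2}2\sum_{j<p}\int\gamma\,d[u_j]\Big),$$
$$W_2(x)=\Lambda\Big(xu_1\cdots u_p-\tfrac{x^2}2\sum_{j\le p}\int\gamma\,d[u_j]\Big),\qquad\Psi(\lambda)=\Lambda\big(f(\sqrt\lambda\,B)\big).$$
Here $B$ is an independent Brownian motion in the time $t$.

The first six derivatives of these functions are uniformly bounded near $x=0$ and $\lambda=1$. The same is true of the dependence on one neighbour in the presence of any others. This follows from (Λ2) with a fixed $\gamma_0$, because a neighbour has exponential tails and is independent of the Gibbs weights at $x=0$. By the interpolation inequality
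$$\|g^{(4)}\|_\infty\le C\|g\|_\infty^{1/5}\|g\|_{C^5}^{4/5},$$
a uniformly small change of these functions changes their fourth derivatives little.

We can therefore repeat the replacement of Section 2.3. Each Gaussian neighbour is given the mean of the running payoff, so that the $x^2$ terms agree. With $u^\xi$ the martingale attached to $\xi$, we obtain
$$z\,\mathcal E_{t_0}=E[\xi^4\alpha(u^\xi)]-\frac{1-\theta}2\Psi''(1)+o(1),\qquad\alpha=\frac1{24}\Big(W_1-\frac{p-1}pW_2\Big)^{(4)}(0).\tag{28}$$

By the same inequality, $\alpha$ and $\Psi''(1)$ change little under each of the following operations:

1. a small change of $f$ or of $\gamma(s)$ in the uniform norm;
2. a small change of $u$ in $L^2$, or any change on an initial event of small probability;
3. a small change in the variances of $B$ on a fixed number of levels.

For each operation it suffices to check that $W_1$, $W_2$ and $\Psi$ change little. For changes of the payoff this follows from the uniform exponential moments. For a change of $\gamma$ by $\eta$, use monotonicity and $\Lambda_{c\gamma}(Y)=\Lambda_\gamma(cY)/c$ on the levels with $\gamma\ge\sqrt\eta$. The remaining levels can be replaced by plain expectations at a cost $O(\sqrt\eta)$.

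**Moving the trial to the other temperature.** Choose a member $u$ of the family $u^\xi$ with $K\alpha(u)\le E[\xi^4\alpha(u^\xi)]$. We modify it so that its order parameter becomes exactly $\gamma_k'$. Some care is needed because $\gamma^0$ may have jumps.

Fix a small $\eta$ and round $\gamma$ down to a grid of mesh $\eta$. Choose the grid to avoid $\gamma^0(t_0)$ and the values that $\gamma^0$ takes on whole intervals, apart from $0$. This leaves finitely many levels before $t_0$. Let $d_l$ be the variance of the increment of $u$ on level $l$, and let $d_l'$ be the variance required by $\gamma_k'$. By (14) and the convergence to $\gamma^0$, $d_l-d_l'\to0$ as $k\to\infty$.

Delete the increments of $u$ on the levels where $d'_l<(1-\eta)d_l$. On these levels $d_l\to0$. Stop the resulting martingale when it reaches $\pm1$. This changes $u$ by $o(1)$ in $L^2$, and the new variances satisfy $(1-\eta)\tilde d_l\le d_l'$.

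With probability $\eta$, decided at time $0$, use instead a symmetric martingale in $[-1,1]$ whose increments have variances $(d_l'-(1-\eta)\tilde d_l)/\eta$. Such a martingale exists, because these numbers are nonnegative and their sum tends to $q(t_0)<1$. The mixture has exactly the variances $d_l'$.

Inside each level, let $\gamma$ follow $\gamma'_k$ as a function of the variance. This changes $\gamma$ by at most $\eta$. After $t_0$, continue with a Brownian motion stopped at $\pm1$, timed so as to follow $\gamma_k'$.

Use the resulting martingale $u'$ for every $\xi$ at temperature $T_k'$. Then $\mathcal G=\mathcal P(\gamma_k')\le F_\infty+z^{-2}$. By (3), (16), (25) and (28),
$$\Delta_{z_k}(T_k')\le K\alpha(u')-\frac{1-\theta}2\Psi''(1)+\frac C{n_0+1}+o(1).$$
The two functions $f$ have the same uniform limit, so only operations 1–3 have been used. Compare with (27), and let $k\to\infty$, then $\eta\to0$, then $t_0\to1$. In the last limit $n_0\to\infty$. We get $\limsup(\Delta_{z_k}(T_k')-\Delta_{z_k}(T_k))\le0$. Exchanging the two sequences proves (26).

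**End of the proof.** Given $T_k,T_k'\to0$, let $z_k$ grow so fast that (5) applies along both sequences. Then (26) shows that $F_1(T)$ converges as $T\to0$. Taking $(K,\theta)=(1,1)$ and $(1,0)$ gives the convergence of $F^J$ and $F^{neigh}$ separately.

Given instead $z_k\to\infty$ and $T_k\to0$ with $T_k\ge z_k^{-3/8}$, let $T_k'\to0$ so slowly that (5) applies to it. Then (26) gives $\Delta_{z_k}(T_k)\to F_1(0)$.

It remains to treat $0\le T\le T_z=z^{-3/8}$. The function $F_z$ is convex and nondecreasing in $T$, so
$$0\le F_z(T_z)-F_z(T)\le F_z(2T_z)-F_z(T_z)=F_\infty(2T_z)-F_\infty(T_z)+o(1/z).$$
By (10), the variation of $F_\infty$ on $[0,2T_z]$ is $O(z^{-9/8}\ln z)=o(1/z)$. Hence $\Delta_z(T)\to F_1(0)$ uniformly on this range too. Together with (5), this proves the theorem. ∎

## 5 Conclusions

At first order in $1/z$, the limits of large connectivity and zero temperature commute. For every even $p$,
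$$F_z(0)=F_\infty(0)+\frac{K\,F^J(0)+(1-\theta)F^{neigh}(0)}z+o\Big(\frac1z\Big).$$
For $p=2$ this establishes, at first order, the conclusion of [3] for all four models considered there. There is no term of order $1/\sqrt z$. Two constants, both determined by the fully connected model, govern all the coupling laws and connectivity laws considered here.

For $\xi=\pm1$, the largest number of satisfiable equations per variable in random Max-$p$-XORSAT is therefore
$$\frac z{2p}+\frac{\sqrt z}2F_\infty(0)+\frac{F^J(0)+(1-\theta)F^{neigh}(0)}{2\sqrt z}+o\Big(\frac1{\sqrt z}\Big).$$
The first two terms were known [8].

The proof also shows why the expansion survives. Once the response of single spins is removed, a level of the hierarchy contributes only through spins that are still undecided at that level. Near-optimality makes such spins rare, as (12) shows, and this does not require continuous replica symmetry breaking.

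We have not computed the two constants or obtained a rate for the remainder. Higher orders in $1/z$ are not treated, nor is the suggestion in [3] that the first correction to the entropy vanishes at $T=0$.

## 6 Appendix

We prove (3). The upper bound is the interpolation of [20], with a trial that may depend on the coupling. The lower bound is a cavity computation based on the structure theorem of [10]. Both sides of (3) are Lipschitz in the laws of $D$ and $\xi$ for the $L^1$ transport distance, uniformly over trials. So we may assume that these variables are bounded and that the law of $D$ has rational weights.

**Upper bound.** Fix $\epsilon>0$ and put $z'=(1-\epsilon)z$. For $s\in[0,1]$, place independent Poisson numbers of three kinds of interactions, using uniformly chosen free half-edges:

* ordinary interactions, with mean $sz'N/p$;
* interactions between one half-edge and $p-1$ new trial spins, with mean $(1-s)z'N$;
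* interactions among $p$ new trial spins, with mean $sz'N(p-1)/p$.

The partition function includes the cascade average of (Λ2). Except with exponentially small probability, at least $\epsilon zN/2$ half-edges stay free.

Let $Q_{2k}$ be the overlap of $2k$ replicas on the free half-edges. Let $R_{2k}$ be that of the trial attached to $\xi$. Differentiating the Poisson laws and expanding the logarithms gives
$$\frac1N\frac d{ds}E\ln Z=-\frac{z'}p\sum_{k\ge1}\frac1{2k}E\Big[\tanh^{2k}(\beta J\xi)\big\langle Q_{2k}^p-pQ_{2k}R_{2k}^{p-1}+(p-1)R_{2k}^p\big\rangle\Big]+o(1).$$
The bracket is nonnegative for each $\xi$, because $p$ is even. Comparing $s=1$ with $s=0$ gives $\limsup_N(T/N)E\ln Z\le\mathcal B+O(\epsilon)$.

**Lower bound.** We use Theorem 1.1 of [10]. It states that a separately exchangeable array of spins, indexed by sites and replicas, satisfies the Franz–De Sanctis identities if and only if its law is a weak limit of finite Mézard–Parisi trials. The identities are
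$$E\frac{\langle\mathcal O\,\phi^1g^1\cdots g^r\rangle}{\langle g\rangle^r}=E\langle\mathcal O\rangle\;E\frac{\langle\phi g\rangle}{\langle g\rangle}.$$
Here $\mathcal O$ is a bounded function of $r$ replicas on finitely many sites. The functions $\phi$ and $g>0$ depend on finitely many other sites, and superscripts label replicas.

Let $G(N,n)$ be the lattice with $n$ half-edges left free. We take as sites of the array the free half-edges. Fix $N_0$, let $n\sim\epsilon^2N_0$ be a multiple of $p$, and consider $\epsilon N_0\le N\le N_0$.

Enforce the identities by the usual perturbation [10, Appendix A]. Multiply the Gibbs weight by Poisson numbers, of mean of order $n^{3/4}$, of factors $ge^{x\phi}$ on random free half-edges. The pairs $(g,\phi)$ run through a countable dense family, with summable intensities. The variance of $\ln Z$ is $O(n)$, by bounded differences. So convexity in $x$ makes the sum of the $\phi$'s concentrate for most $x$. Poisson integration by parts then gives the identities in the limit. The perturbation changes $E\ln Z$ by $o(N)$. Changing a bounded number of free half-edges affects it only with probability $o(1)$.

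Choose a group of $k$ sites that realizes the law of $D$, with $kz$ divisible by $p$. Start from $G(N,n+(p-1)kz)$ and select $(p-1)kz$ free half-edges.

* Grouping them into $(p-1)kz/p$ interactions gives $G(N,n)$.
* Attaching them, $p-1$ at a time, to the half-edges of a new group of sites gives $G(N+k,n)$. This fails only on an event of probability $O(\epsilon)$, on which a bounded number of interactions must be switched.

Thus, up to $O(\epsilon)+o(1)$, the increment of $E\ln Z$ from $N$ to $N+k$ is a difference of two terms of the form $E\ln\langle g\rangle$. Each $g$ is a positive function of finitely many free spins, so these terms are continuous in the law of the array. For a Mézard–Parisi trial their difference is $\beta k\mathcal B$, by the additivity in (Λ1).

By the theorem just quoted, the increment is on average at least $\beta k\inf\mathcal B-O(\epsilon)-o(1)$. Summing over $N$ and letting $N_0\to\infty$, then $\epsilon\to0$, gives $\liminf_N(T/N)E\ln Z\ge\inf\mathcal B$. This proves (3) and the existence of $F_z(T)$ for $T>0$. Existence at $T=0$ follows because $T\ln Z$ is within $NT\ln2$ of minus the ground state energy.
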